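\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}

\title{Viable cosmologies in $f(T,B)$ theory and the $H_0$ tension:\\ an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $f(T,B)$ models proposed as solutions to the $H_0$ tension have mostly been selected by fitting their expansion rate. Here their linear viability is decided analytically. We first reduce the quadratic action of a general $f(T,B)$ theory with matter. The extra scalar is luminal, and its squared mass is proportional to $(f_{TT}+2f_{TB}+f_{BB})/(f_{TT}f_{BB}-f_{TB}^2)$. For $f=-T+g(B)$ with $B$ decreasing, we then prove that one integral inequality is necessary and sufficient for an expansion history to be realised with attractive gravity and without ghost, gradient or tachyonic instabilities, and we construct all the realisations. Each of them has standard gravitational waves and $G_{\rm eff}<G$, with an optimal bound set by the history. The realisable histories include fluid early dark energy. One explicit model has $H_0=73$ km/s/Mpc and, at fixed decoupling redshifts, keeps the supernova distance ratios, BAO ratios and acoustic angle of the Planck cosmology to $2\times10^{-5}$. Reaching the same $H_0$ by a late-time change requires $G_{\rm eff}<0.83\,G$ today. No fit to the CMB spectra is attempted.
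\end{abstract}

\section{Introduction}

The $\Lambda$CDM model accounts for most cosmological observations with six parameters. Calibrated on the cosmic microwave background (CMB), it predicts $H_0=67.4\pm0.5$ km/s/Mpc \cite{Planck}, while the Cepheid distance ladder gives $73.04\pm1.04$ km/s/Mpc \cite{Riess}. Baryon acoustic oscillations (BAO) and supernovae leave little room for removing this difference at low redshift, so attention has moved to mechanisms that shorten the sound horizon \cite{Knox,Efstathiou}. Early dark energy is the best studied of these \cite{Poulin,Jhaveri}.

Another possibility is to change the gravitational action. Teleparallel Gravity (TG) splits the Ricci scalar into a torsion scalar $T$ and a boundary term $B$. An arbitrary function of the two defines $f(T,B)$ gravity, which contains both $f(T)$ and $f(R)$ gravity \cite{BBW,Review}.

Escamilla-Rivera and Levi Said \cite{ELS} proposed four $f(T,B)$ models as viable solutions to the $H_0$ tension. They found accelerating and phantom-crossing behaviour, and fitted the models to chronometer, supernova and BAO data. Later analyses have updated the data and the models \cite{Briffa,AlOmar,Pati}. The linearised field equations were obtained in Ref.~\cite{Pert}, together with sub-horizon gravitational couplings that split into several branches. The tachyon condition in use, however, is a sign condition on $f_{BB}$ taken from the Minkowski spectrum \cite{Pert,Pati}. To our knowledge it has not been determined which expansion histories can be produced stably, or what stability implies for the growth of structure. The second question matters because, in the $f(T)$ models of Ref.~\cite{Bouhmadi}, those that raise $H_0$ also strengthen gravity.

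In this work we derive the cosmological stability conditions for inhomogeneous modes in a general $f(T,B)$ theory. We then answer both questions for the class $f=-T+g(B)$, whose background dynamics was studied in Ref.~\cite{Paliathanasis} and which includes the model fitted in Ref.~\cite{Pati}. The main statement is Result~\ref{r:main}. It replaces a list of trial functions by a necessary and sufficient condition on $H(t)$, and it shows that stability forces gravity to be weaker than in General Relativity (GR).

Several tools come from earlier work. The scalar-torsion form of the action is that of Refs.~\cite{Wright,Hohmann}. The use of a boosted ADM tetrad follows Refs.~\cite{GEO,Ubilluz}, where $f(T,\phi)$ and $f(T,\phi,X)$ theories were treated. Reconstruction from a given history was applied to particular $f(T,B)$ solutions in Ref.~\cite{BZA}, and was combined with a stability condition for $f(R)$ gravity in Ref.~\cite{SHS}.

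We use the signature $(-,+,+,+)$ and units $8\pi G=c=1$. Dots denote $\dd/\dd t$, primes denote $\dd/\dd\ln a$, and $a=1$ today. In \S.~\ref{sec:TG} and \S.~\ref{sec:cosmo} we set up the theory and its cosmology. \S.~\ref{sec:viab} gives the viability conditions, \S.~\ref{sec:models} applies them to models and to the $H_0$ tension, and \S.~\ref{sec:concl} concludes. The longer calculations are in the appendices.

\section{Teleparallel Gravity background}
\label{sec:TG}

Let $E_a$ be the orthonormal frame in the gauge with vanishing spin connection, $\nabla$ the Levi-Civita derivative and $R$ its Ricci scalar. The torsion scalar and the boundary term satisfy
\begin{equation}
R=-T+B\,,\qquad B=2\nabla_\mu V^\mu\,,\qquad V^\mu=-\eta^{ab}E_a{}^\mu\,\nabla_\nu E_b{}^\nu\,,
\label{eq:RTB}
\end{equation}
where $V^\mu$ is the torsion vector. The action is
\begin{equation}
S=\frac12\int\dd^4x\,\sqrt{-g}\,f(T,B)+S_{\rm m}\,.
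\end{equation}
Here $f$ is the full Lagrangian, so GR corresponds to $f=-T$. Define
\begin{equation}
F=-f_T\,,\qquad \phi=f_B\,,\qquad \chi=f_T+f_B=\phi-F\,,\qquad U=\phi B-FT-f\,.
\end{equation}
Then $\dd U=B\,\dd\phi-T\,\dd F=R\,\dd\phi+T\,\dd\chi$, and the action takes the form \cite{Wright,Hohmann}
\begin{equation}
S=\frac12\int\dd^4x\,\sqrt{-g}\,\left[FR+\chi B-U\right]+S_{\rm m}\,.
\label{eq:ST}
\end{equation}
Only the term $\chi B$ depends on the orientation of the frame. There are two cases, according to the Hessian determinant $\Delta=f_{TT}f_{BB}-f_{TB}^2$.

\begin{itemize}
\item Case 1: $\Delta\neq0$. The fields $\phi$ and $\chi$ are independent, and $U=U(\phi,\chi)$. A variation with $\delta\phi=s$ and $\delta\chi=0$ has $(\delta f_T,\delta f_B)=(-s,s)$. Inverting the Hessian gives $\delta R=\delta B-\delta T=\M s$, where
\begin{equation}
\M=\left.\frac{\partial^2U}{\partial\phi^2}\right|_\chi=\frac{f_{TT}+2f_{TB}+f_{BB}}{f_{TT}f_{BB}-f_{TB}^2}\,.
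\label{eq:M}
\end{equation}
\item Case 2: the Hessian has constant rank one. Then $F$, $\phi$ and $U$ depend on a single field. We take this field to be $\chi$, which is possible whenever $\chi$ evolves. This case contains $f(T)$ gravity and $f=-T+g(B)$. It leaves out $f(R)$ gravity, where $\chi$ is constant.
\end{itemize}

\section{$f(T,B)$ Cosmology}
\label{sec:cosmo}

For the flat FLRW tetrad ${\rm diag}(1,a,a,a)$ one has $T=6H^2$ and $B=6(3H^2+\dot H)$. Matter consists of barotropic fluids, labelled by $A$, with $W_A=\rho_A+p_A>0$ and $c_A^2=\dd p_A/\dd\rho_A\ge0$. Symbols without a label denote sums over the fluids. It is convenient to define
\begin{equation}
x=\frac{\dot\phi}{2HF}\,,\qquad \Theta=HF+\tfrac12\dot\phi=HF(1+x)\,.
\end{equation}
The Friedmann equations of Ref.~\cite{ELS} then become
\begin{align}
3H^2F+3H\dot\phi-\tfrac12U&=\rho\,,\label{eq:F1}\\
2\dot\Theta-3H\dot\phi&=-W\,.\label{eq:F2}
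\end{align}
The effective dark energy of a history $H(t)$ is defined by
\begin{equation}
\rho_X=3H^2-\rho\,,\qquad W_X=\rho_X+p_X=-2\dot H-W\,.
\end{equation}
It obeys $\dot\rho_X=-3HW_X$, and it is phantom when $W_X<0$.

We call a smooth history \emph{admissible} if
\begin{equation}
H>0\,,\qquad B>0\,,\qquad \dot B<0\,.
\end{equation}
Since $B=3(\rho+\rho_X-p-p_X)$, this says that the total density minus the total pressure is positive and decreasing. $\Lambda$CDM is admissible at all times.

\section{Viability conditions}
\label{sec:viab}

In this section $H>0$, and $F$, $\Theta$ and $\dot\chi$ are nonzero. Ref.~\cite{Pert} showed that vector modes do not propagate. It also showed that tensor modes travel at the speed of light, have friction $3H+\dot F/F$, and are ghost free for $F>0$. It remains to treat the scalar modes. We write $q=|\mathbf{k}|/a>0$ for their physical wavenumber.

\subsection{Ghosts, gradients and tachyons}

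Choose slices of constant $\chi$. Let $s=\delta\phi$, and let $v_A$ be the velocity potential of fluid $A$, so that its four-velocity has covariant spatial components $-\partial_iv_A$. Define $z=s/(2\Theta)$ and $u_A=v_A-z$.

\begin{result}\label{r:action}
The linearised constraints force the slices of constant $\chi$ to be flat. In Case 1 the reduced quadratic Lagrangian is
\begin{equation}
\frac{L}{a^3}=3H^2F\left[\dot z^2-(q^2+m_s^2)z^2\right]
+\sum_A\left[\dot u_A\,\delta\rho_A-\frac{c_A^2}{2W_A}\delta\rho_A^2-\frac{W_A}{2}q^2u_A^2\right]+\ell\,,
\label{eq:L}
\end{equation}
where
\begin{equation}
m_s^2=\tfrac13F(1+x)^2\,\M\,.
\label{eq:mass}
\end{equation}
The remainder $\ell$, given in Eq.~\eqref{eq:ell}, is of lower order in derivatives and contains neither $q$ nor $\M$. In Case 2 the same Lagrangian holds with $z=0$.
\end{result}

The derivation is in Appendix~\ref{app:action} and makes no approximation beyond linearity. The fluid terms in Eq.~\eqref{eq:L} are those of free fluids. The theory is therefore ghost free if and only if $F>0$, and it has no gradient instability, since the propagation speeds are $1$ and $c_A$.

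In Case 1 with $F>0$, the absence of a tachyon requires $\M\geq0$, up to corrections of order $H^2$ to $m_s^2$. This is different from the Minkowski condition, which in our conventions is $f_{BB}>0$. For a separable function, for example, $\M=1/f_{TT}+1/f_{BB}$. A small negative $f_{TT}$ then gives a fast tachyonic instability even when $f_{BB}>0$.

\subsection{Growth and lensing}

Write the Newtonian gauge metric as $-(1+2\Phi)\dd t^2+a^2(1-2\Psi)\dd\mathbf{x}^2$. The couplings $\mu=G_{\rm eff}/G$ and $\Sigma$ are defined by
\begin{equation}
q^2\Phi=-\tfrac12\mu\,\delta\rho\,,\qquad q^2(\Phi+\Psi)=-\Sigma\,\delta\rho\,.
\end{equation}

\begin{result}\label{r:mu}
For pressureless perturbations evolving on the Hubble time scale, and to leading order in $H^2/q^2$,
\begin{equation}
\mu=\frac{1+4x+\frac13(1-2x)^2\,Y}{F(1+x)^2}\,,\qquad
\Sigma=\frac{2+5x-x(1-2x)\,Y}{2F(1+x)^2}\,.
\label{eq:mu}
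\end{equation}
Here $Y=q^2/(q^2+m_s^2)$ in Case 1, and $Y=0$ in Case 2.
\end{result}

The derivation is in Appendix~\ref{app:sub}. Two limits provide checks. For $Y=1$ we obtain $\mu=4/(3F)$ and $\Sigma=1/F$ for every $x$, as for a light $f(R)$ scalaron. For $Y=x=0$ we obtain the $f(T)$ values $\mu=\Sigma=1/F$.

\section{Cosmologically viable $f(T,B)$ models}
\label{sec:models}

\subsection{Taylor, Power Law, Mixed Power Law and Logarithmic Models}

We first apply these conditions to the four models of Ref.~\cite{ELS}, for $B>0$.

\begin{itemize}
\item For $f=-T+A_0+A_1T+A_2T^2+A_3B^2+A_4TB$ one has $F=1-A_1-2A_2T-A_4B$. With the positive coefficients adopted there, a ghost appears above a finite value of $H$.
\item For $f=-T+b_0B^k+t_0T^m$ one has $F=1-mt_0T^{m-1}$. The same conclusion holds if $t_0>0$ and $m>1$. The reported fit has $m\simeq79$.
\item For $f=-T+f_0B^kT^m$, Eq.~\eqref{eq:M} gives
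\begin{equation}
\M=-\frac{m(m-1)B^2+2km\,TB+k(k-1)T^2}{km(k+m-1)\,f_0B^kT^m}\,.
\end{equation}
If $f_0>0$ and $k,m\ge1$, then $m_s^2<0$ whenever there is no ghost. The reported fit has $k\simeq2.6$ and $m\simeq37$.
\item For the full Lagrangian $f=-T+f_1B\ln B$, an era with $H^2\propto a^{-3}$ has $x=-3f_1/2$. By Eq.~\eqref{eq:mu}, gravity is then repulsive if $f_1>1/6$. The reported fit has $f_1=0.203$.
\end{itemize}

A good background fit is thus not sufficient for viability.

\subsection{General Boundary Term Model}
\label{sec:gB}

From now on let
\begin{equation}
f=-T+g(B)\,,
\end{equation}
with an admissible history and $g_{BB}\neq0$ along it. Then $F=1$ and $\dot\chi=\dot\phi=g_{BB}\dot B\neq0$, so we are in Case 2. Tensor modes obey the GR equation. By Result~\ref{r:action}, the inhomogeneous scalar modes have no ghost, gradient or tachyonic instability. Result~\ref{r:mu} gives
\begin{equation}
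\mu(x)=\frac{1+4x}{(1+x)^2}\,,\qquad \Sigma(x)=\frac{2+5x}{2(1+x)^2}\,.
\label{eq:mug}
\end{equation}
Gravity is attractive if and only if $x>-1/4$. Both functions increase on $-1/4<x\le0$ and equal $1$ at $x=0$.

The flatness constraint of Result~\ref{r:action} is empty at $\mathbf{k}=0$, so homogeneous perturbations need a separate test. Eq.~\eqref{eq:F1} and the expression for $B$ read
\begin{equation}
T(1+\phi')=2\rho+U(\phi)\,,\qquad T'=2B(\phi)-6T\,,
\end{equation}
where $\dd U/\dd\phi=B$ and $\dd B/\dd\phi=1/g_{BB}$. Perturb these at fixed $\rho(a)$, and set $h=\delta T/T$ and $b=B/T$. Using $\phi'=2x=g_{BB}B'$, we find
\begin{equation}
\delta\phi'=b\,\delta\phi-Ph\,,\qquad h'=Q\,\delta\phi-2bh\,,\qquad
P=1+2x\,,\qquad Q=\frac{2}{Tg_{BB}}=\frac{B'}{Tx}\,.
\label{eq:hom}
\end{equation}
For attractive gravity $P>1/2$. Since $B'<0$, there are two possibilities.

\begin{itemize}
\item If $x>0$, then $Q<0$ and the quadrant $\delta\phi>0$, $h<0$ is invariant. In it the product $\Pi=-h\,\delta\phi$ satisfies
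\begin{equation}
\Pi'=Ph^2+|Q|\,\delta\phi^2-b\,\Pi\ \ge\ \left(2\sqrt{P|Q|}-b\right)\Pi\,.
\end{equation}
The mode is tachyonic, and its growth rate diverges as $x^{-1/2}$ when GR is approached. This is the analogue of the Dolgov--Kawasaki instability \cite{DK}.
\item If $x<0$, then $Q>0$ and the energy $\mathcal E=Ph^2+Q\,\delta\phi^2$ is positive. It satisfies
\begin{equation}
\mathcal E'=\left(P'/P-4b\right)Ph^2+\left(Q'/Q+2b\right)Q\,\delta\phi^2\,.
\end{equation}
The energy changes only at rates set by logarithmic derivatives of the background, however small $|x|$ is. There is no tachyon.
\end{itemize}

We call such a solution \emph{viable} if gravity is attractive and there is no ghost, gradient instability or tachyon, including in the homogeneous mode. We have shown that
\begin{equation}
\text{viable}\quad\Longleftrightarrow\quad-\tfrac14<x<0\,.
\label{eq:viable}
\end{equation}

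\begin{result}\label{r:main}
Let $H(t)$ be an admissible history on $[t_1,t_2]$, with given matter content.
\begin{enumerate}
\item It is a viable solution of some model $f=-T+g(B)$ if and only if
\begin{equation}
\int_t^{\tilde t}\frac{\rho_X+p_X}{a^3}\,\dd\tau<\frac{H(t)}{2a(t)^3}
\qquad\text{for all }t,\tilde t\in[t_1,t_2]\,.
\label{eq:crit}
\end{equation}
The integral is signed, and $\tilde t$ may precede $t$. Up to a term linear in $B$, the viable models form the one-parameter family \eqref{eq:xsol}--\eqref{eq:gsol}, with $C$ in the range \eqref{eq:Crange}.
\item Every viable model satisfies $\mu(t)<\mu(x_*(t))\le1$ and $\Sigma(t)<\Sigma(x_*(t))\le1$, where
\begin{equation}
x_*(t)=-\frac{a(t)^3}{2H(t)}\,\max_{\tilde t\in[t_1,t_2]}\int_t^{\tilde t}\frac{\rho_X+p_X}{a^3}\,\dd\tau\,.
\label{eq:xstar}
\end{equation}
These bounds are optimal, and are approached simultaneously at all times.
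\item Sub-horizon matter perturbations grow more slowly than in GR with smooth dark energy, for the same history and the same initial data $\delta>0$, $\dot\delta\ge0$, where $\delta=\delta\rho_m/\rho_m$.
\end{enumerate}
\end{result}

\begin{proof}
With $F=1$, Eq.~\eqref{eq:F2} is $\ddot\phi-3H\dot\phi=W_X$. Its general solution is
\begin{equation}
x=\frac{\dot\phi}{2H}=\frac{a^3}{2H}\,\big[C+I(t)\big]\,,\qquad I(t)=\int_{t_1}^t\frac{W_X}{a^3}\,\dd\tau\,,
\label{eq:xsol}
\end{equation}
with $C$ constant. Eq.~\eqref{eq:F1} then fixes $U$, and hence $g$, along the history:
\begin{equation}
\phi=\int2Hx\,\dd t\,,\qquad U=6H^2+6H\dot\phi-2\rho\,,\qquad g(B(t))=\phi B-U\,.
\label{eq:gsol}
\end{equation}
So every realisation has this form.

Conversely, take any $C$. Since $\dot B<0$, Eq.~\eqref{eq:gsol} defines a smooth function $g$ on the range of $B$. Differentiating $U$ and using $\dot\rho=-3HW$ gives
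\[
\dot U=12H\dot H+6\dot H\dot\phi+6H\big(3H\dot\phi+W_X\big)+6HW=B\dot\phi\,.
\]
Hence $\dot g=\phi\dot B$, that is $g_B=\phi$, and both Friedmann equations hold. The integration constant in $\phi$ only adds a multiple of $B$ to the Lagrangian, which is a total divergence.

By Eq.~\eqref{eq:viable}, the model is viable if and only if $-H/(2a^3)<C+I<0$ at all times. Equivalently,
\begin{equation}
\max_{[t_1,t_2]}I\ <\ -C\ <\ \min_{[t_1,t_2]}\left(I+\frac{H}{2a^3}\right).
\label{eq:Crange}
\end{equation}
This interval is non-empty exactly when Eq.~\eqref{eq:crit} holds. In that case $g_{BB}=2x/B'>0$, so the standing assumption $g_{BB}\ne0$ is met. This proves part 1.

The left inequality in Eq.~\eqref{eq:Crange} says that $x<x_*$, and $x\to x_*$ uniformly as $-C$ decreases to $\max I$. Taking $\tilde t=t$ shows that $x_*\le0$. Part 2 follows because $\mu$ and $\Sigma$ are increasing.

For part 3, the growth equation is $\ddot\delta+2H\dot\delta=\frac12\mu\rho_m\delta$, and $\delta$ stays positive because $\mu>0$. The growth rate $\mathcal F=\delta'/\delta$ obeys
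\[
\mathcal F'=-\mathcal F^2-(2+H'/H)\,\mathcal F+\tfrac32\Omega_m\,\mu\,.
\]
The right-hand side is strictly smaller than it is for $\mu=1$. By the comparison theorem for scalar differential equations, $\mathcal F$, and therefore $\delta$, stay below their GR values after the initial time.
\end{proof}

The proof also covers an infinite future. Suppose that the history is admissible for all $t\ge t_1$ and that $H/a^3\to0$. Viability then forces $C+I\to0$. The viable model is therefore unique, and it exists if and only if
\begin{equation}
x(t)=-\frac{a^3}{2H}\int_t^\infty\frac{W_X}{a^3}\,\dd\tau
\label{eq:xinf}
\end{equation}
converges and lies in $(-1/4,0)$ for all $t$. In particular, the integral must be positive. Every phantom epoch must then be followed by a crossing of the phantom divide to $W_X>0$. This is the direction of crossing favoured by the fits of Ref.~\cite{DESI}.

These conclusions do not rely on an exactly degenerate Hessian. Define $\mathcal T(B)$ by $\mathcal T(B(t))=T(t)$, and add $\frac12\epsilon\,[T-\mathcal T(B)]^2$ to $f$, with $\epsilon>0$. The background, $F$ and $x$ are unchanged, while
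\begin{equation}
\Delta=\epsilon\,g_{BB}\,,\qquad \M=\frac1\epsilon+\frac{(1-\mathcal T_B)^2}{g_{BB}}>0\,.
\end{equation}
The deformed theory has a healthy luminal scalar. Eq.~\eqref{eq:mug} is recovered for $\epsilon q^2\ll1$, and Eq.~\eqref{eq:hom} as $\epsilon\to0$.

\subsection{Early-Time Solutions to the $H_0$ Tension}

\begin{result}\label{r:early}
Suppose that a history is admissible for all $t\ge t_1$, that $a\to\infty$, and that $0<W_X<\frac32H^2$. Then it has a unique viable realisation $f=-T+g(B)$, given by Eqs.~\eqref{eq:gsol} and \eqref{eq:xinf}.
\end{result}

\begin{proof}
Since $W+W_X>0$, $H$ decreases, and so $H/a^3\to0$. Moreover,
\[
0<\int_t^\infty\frac{W_X}{a^3}\,\dd\tau<\frac32H(t)\int_{a(t)}^\infty\frac{\dd a}{a^4}=\frac{H(t)}{2a(t)^3}\,.
\]
Thus Eq.~\eqref{eq:xinf} converges and lies in $(-1/4,0)$.
\end{proof}

Consider dust, radiation and the fluid form of early dark energy used in Ref.~\cite{Poulin},
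\begin{equation}
\rho_X=\Lambda+\rho_e\,,\qquad \rho_e=\frac{\rho_1}{1+(a/a_1)^n}\,,\qquad 3<n\le6\,,
\label{eq:EDE}
\end{equation}
with $\Lambda,\rho_1>0$. Setting $y=a^n/(a^n+a_1^n)$, we have
\begin{equation}
W_X=\tfrac n3\,y\,\rho_e\,,\qquad B=3\rho_m+2\rho_r+6\Lambda+(6-ny)\,\rho_e\,.
\end{equation}
The factors $6-ny$ and $\rho_e$ are positive and decreasing, so the history is admissible. Also $0<W_X<2\rho_e$. Hence \emph{every history \eqref{eq:EDE} in which $\rho_e$ stays below a quarter of the total density is a viable $f(T,B)$ cosmology}. The early dark energy fractions invoked for the $H_0$ tension are of order ten per cent or less.

The sign of the change in gravity distinguishes this class from $f(T)$ theory. There Eq.~\eqref{eq:F2} gives $\frac{\dd}{\dd t}[H(F-1)]=W_X/2$. The same histories, normalised by $F\to1$ in the future, have $F<1$, and so $\mu>1$ whenever there is no ghost.

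For one member of the family, the distances can be controlled by hand. It uses the known observation that rescaling $H(z)$ by a constant leaves distance ratios unchanged \cite{ZZ,CGK}. Let bars denote the Planck $\Lambda$CDM model, with $\bar H_0=67.4$ km/s/Mpc, $\bar\Omega_{r0}=9.2\times10^{-5}$ and sound horizons $\bar r_s>144$ Mpc at last scattering and at the drag epoch \cite{Planck}. Put $\lambda=73.0/67.4$. Keep the baryon and radiation densities, raise the cold dark matter density so that $\rho_m=\lambda^2\bar\rho_m$, and take
\begin{equation}
\rho_X=\lambda^2\bar\Lambda+(\lambda^2-1)\,\frac{\bar\rho_{r0}}{a^4+a_1^4}\,,\qquad a_1=10^{-7}\,.
\label{eq:example}
\end{equation}
Appendix~\ref{app:example} establishes the following properties.

\begin{itemize}
\item The model is viable at all times, with $-0.07<x<0$. Today $0<1-\mu<1.1\times10^{-5}$.
\item For $a\ge10^{-4}$, $H=\lambda\bar H$ to a relative accuracy of $10^{-13}$. In particular $H_0=73.0$ km/s/Mpc.
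\item At fixed decoupling redshifts, $0\le\lambda r_s/\bar r_s-1<2\times10^{-5}$. The BAO ratios and the acoustic angle equal their Planck values to this accuracy, as do ratios of supernova distances.
\item During nucleosynthesis, $a\le10^{-8}$, the added density is below $2\times10^{-5}\rho_r$.
\end{itemize}

This removes the conflict between the distance ladder and the acoustic distances, at fixed decoupling redshifts. It is not a fit to the CMB spectra. We have not computed the small shift in those redshifts. A uniform rescaling also changes the ratio of the damping scale to the sound horizon \cite{ZZ,CGK}, so the more localised histories with $n>4$ are better candidates for a full fit.

\subsection{Late-Time Solutions to the $H_0$ Tension}

The models of Ref.~\cite{ELS} were intended to act at low redshift. For $f=-T+g(B)$, any such change has a minimum effect on the present strength of gravity.

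\begin{result}\label{r:late}
Suppose that a viable model has the same matter and radiation densities as the barred model and the same distance to last scattering, but $H_0>\bar H_0$. Then today
\begin{equation}
x_0<-\frac12\left(1-\frac{\bar H_0^2}{H_0^2}\right).
\end{equation}
For $H_0=73.0$ km/s/Mpc this gives $\mu_0<0.822$ and $\Sigma_0<0.951$.
\end{result}

\begin{proof}
At equal $a$ we have $\rho_X-\bar\Lambda=3(H^2-\bar H^2)$, which is positive at the present time $t_0$. Since the two values of $\int\dd a/(a^2H)$ agree, this difference vanishes at some earlier time. Let $\tilde t$ be the last such time. The weight $\omega=1/(a^3H)$ decreases, because $(\ln a^3H)'=B/T>0$. Integrating by parts,
\[
\int_{t_0}^{\tilde t}\frac{W_X}{a^3}\,\dd\tau
=\frac13\int_{\tilde t}^{t_0}\omega\,\dot\rho_X\,\dd\tau
=\frac{\rho_X(t_0)-\bar\Lambda}{3H_0}-\frac13\int_{\tilde t}^{t_0}\dot\omega\,(\rho_X-\bar\Lambda)\,\dd\tau
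\ \ge\ \frac{H_0^2-\bar H_0^2}{H_0}\,.
\]
The claim follows from $x<x_*$ and Eq.~\eqref{eq:xstar}. For the quoted values $x_0<-0.07377$, and Eq.~\eqref{eq:mug} gives the two numbers.
\end{proof}

This bound does not use BAO or supernova data, and it can be tested with redshift-space distortions and lensing.

\section{Conclusions}
\label{sec:concl}

We have studied the viability of flat $f(T,B)$ cosmologies analytically, and obtained:
\begin{enumerate}
\item the reduced scalar action, the scalar mass and the sub-horizon couplings for a general $f(T,B)$ theory with evolving $f_T+f_B$, and
\item a necessary and sufficient condition, Eq.~\eqref{eq:crit}, for an admissible history to be a viable solution of $f=-T+g(B)$, together with all its realisations.
\end{enumerate}

For the models considered, the consequences are as follows.
\begin{itemize}
\item Models of Ref.~\cite{ELS}: in the parameter ranges discussed above, each meets a ghost, a tachyon or repulsive gravity.
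\item General Boundary Term Model: viability implies $\mu<1$ and $\Sigma<1$, with optimal bounds, while gravitational waves propagate as in GR. Growth is suppressed relative to GR with the same expansion history.
\item Early-time solutions: fluid early dark energy histories are realised by the gravitational action alone. The model \eqref{eq:example} reaches $H_0=73$ km/s/Mpc with the Planck distance ratios.
\item Late-time solutions: reaching the same value lowers $G_{\rm eff}$ today by more than $17\%$.
\end{itemize}

These results have three limitations. First, viability here is a linear property. It excludes ghost, gradient and tachyonic instabilities, but it does not assert that the solution is an attractor. Second, modified teleparallel theories have modes that are absent from linear perturbations around FLRW and may be strongly coupled \cite{Ong,BJ}. We have not resolved that problem, and we make no claim about nonlinear or Solar System physics. Third, the perturbations of these models differ from those of an early dark energy fluid, so existing CMB fits do not carry over. Whether they resolve the tension in the full data requires a Boltzmann calculation, which remains to be done.

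\appendix

\section{Derivation of the quadratic action}
\label{app:action}

For $\mathbf{k}\neq0$ and $\dot\chi\neq0$, the scalar gauge freedom is completely fixed by $\delta\chi=0$ and a spatial metric $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$. The lapse and shift are $N=1+\alpha$ and $N_i=\partial_i\xi$. Let $\hat E_0=\hat n$ be the unit normal and $\hat E_i=a^{-1}e^{-\zeta}\partial_i$. The general frame is $E_a=\Lambda_a{}^b\hat E_b$. In the scalar sector $\Lambda$ consists of a boost with $\Lambda_0{}^i=\partial_i\beta$ and a rotation with generator $\theta_{ij}=\epsilon_{ijk}\partial_k\vartheta$.

Since $\chi=\chi(t)$, the term $\frac12\sqrt{-g}\,\chi B$ equals $-N\sqrt\gamma\,\dot\chi V^0$ up to a divergence. From Eq.~\eqref{eq:RTB},
\begin{equation}
NV^0=K-\eta^{ab}\Lambda_a{}^0\,\hat E_d(\Lambda_b{}^d)\,,
\end{equation}
where $K=\nabla_\mu\hat n^\mu$ is the trace of the extrinsic curvature. The $d=0$ term vanishes because $\eta^{ab}\Lambda_a{}^0\Lambda_b{}^0=-1$. To second order, the remaining terms give $NV^0=K+\hat E_i(\partial_i\beta)-\partial_j\beta\,\hat E_i(\theta_{ji})$. The last term vanishes because $\partial_i\theta_{ji}=0$.

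We also use $R={}^{(3)}\!R+K_{ij}K^{ij}-K^2+2\nabla_\mu(K\hat n^\mu-\hat n^\nu\nabla_\nu\hat n^\mu)$ and $F+\chi=\phi$. To second order, the gravitational Lagrangian in Eq.~\eqref{eq:ST} becomes
\begin{equation}
\begin{split}
L_g={}&\tfrac12N\sqrt\gamma\left[F\left({}^{(3)}\!R+K_{ij}K^{ij}-K^2\right)-U\right]
-\sqrt\gamma\,K\,(\dot\phi-N^i\partial_i\phi)\\
&+\sqrt\gamma\,\gamma^{ij}\partial_iN\,\partial_j\phi-\dot\chi\,a^2e^{2\zeta}\,\partial^2\beta\,.
\end{split}
\label{eq:ADM}
\end{equation}
The boost enters the quadratic action only through $-2\dot\chi a^2\zeta\,\partial^2\beta$. It is a Lagrange multiplier that imposes $\zeta=0$, in agreement with the antisymmetric field equation (56) of Ref.~\cite{Pert}. The $\zeta$ equation only determines $\beta$. All other equations follow from the action at $\zeta=0$.

Set $\sigma=\partial^2\xi/a^2$. Then $NK=3H-\sigma$ and $N^2(K_{ij}K^{ij}-K^2)=-6H^2+4H\sigma$, up to a second-order spatial divergence. In Case 1, $\delta F=\delta\phi=s$ and $\delta U=Rs+\frac12\M s^2$, with $R=6\dot H+12H^2$. In Case 2, $\delta\chi=0$ implies $s=0$. Expanding Eq.~\eqref{eq:ADM} and integrating by parts in space gives
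\begin{equation}
\frac{L_g}{a^3}=-3H(HF+\dot\phi)\alpha^2+3H\alpha\dot s-3(H^2+\dot H)\alpha s+q^2\alpha s-\tfrac14\M s^2
+\sigma\,(\dot s-Hs-2\Theta\alpha)\,.
\label{eq:Lg}
\end{equation}

For each fluid we use the Schutz--Sorkin Lagrangian $-\sqrt{-g}\,\rho(\mathsf n)-j^\mu\partial_\mu\varphi$, with number density $\mathsf n^2=g_{\mu\nu}j^\mu j^\nu/g$ \cite{SS}. Write
\[
j^0=a^3(\mathsf n+\delta\mathsf n)\,,\qquad j^i=a^3w^i-j^0N^i\,,\qquad \delta\varphi=-\rho_{\mathsf n}v\,,\qquad \delta\rho=\rho_{\mathsf n}\delta\mathsf n\,,
\]
where $\mathsf n$ now denotes the background value and $\rho_{\mathsf n}=W/\mathsf n$. The $w^i$ equation gives $w^i=-\mathsf n\,\partial_iv/a^2$. Using $\dot\rho_{\mathsf n}=-3Hc^2\rho_{\mathsf n}$ and summing over the fluids, we find
\begin{equation}
\frac{L_{\rm m}}{a^3}=\sigma J-\alpha\,\delta\rho+\mathcal L_{\rm f}\,,\qquad
\mathcal L_{\rm f}=\sum_A\left[(\dot v_A-3Hc_A^2v_A)\delta\rho_A-\frac{c_A^2\,\delta\rho_A^2}{2W_A}-\frac{W_A}{2}q^2v_A^2\right],
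\label{eq:Lm}
\end{equation}
where $J=\sum_AW_Av_A$.

The field $\sigma$ is a second Lagrange multiplier. It imposes
\begin{equation}
2\Theta\alpha=\dot s-Hs+J\,.
\label{eq:mom}
\end{equation}
Using this relation in the term $3H\alpha\dot s$ leaves
\begin{equation}
\frac{L}{a^3}=3H^2F\alpha^2+\alpha\left(q^2s-3\dot Hs-3HJ-\delta\rho\right)-\tfrac14\M s^2+\mathcal L_{\rm f}\,,
\label{eq:Lred}
\end{equation}
with $\alpha$ given by Eq.~\eqref{eq:mom}.

Now set $s=2\Theta z$. Integration by parts in time turns $q^2\alpha s$ into $-q^2(3H\Theta-\dot\Theta)z^2+q^2zJ$. Eq.~\eqref{eq:F2} gives $3H\Theta-\dot\Theta=3H^2F+W/2$. The terms proportional to $q^2$ therefore add up to
\begin{equation}
-q^2\Big[3H^2Fz^2+\tfrac12\sum_AW_A(v_A-z)^2\Big]\,.
\end{equation}
With $J_u=\sum_AW_Au_A$, Eqs.~\eqref{eq:mom} and \eqref{eq:F2} give
\begin{equation}
\alpha=\dot z+\hat\alpha\,,\qquad \hat\alpha=\frac{2x-1}{1+x}\,Hz+\frac{J_u}{2\Theta}\,.
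\end{equation}
The terms $\dot z\,\delta\rho$ cancel between $-\alpha\,\delta\rho$ and $\mathcal L_{\rm f}$. Also $\frac14\M s^2=3H^2Fm_s^2z^2$. This yields Eq.~\eqref{eq:L}, with
\begin{equation}
\begin{split}
\ell={}&3H^2F\,\hat\alpha\,(2\dot z+\hat\alpha)-3(\dot z+\hat\alpha)\left[(2\Theta\dot H+HW)z+HJ_u\right]\\
&-\hat\alpha\,\delta\rho-3H\sum_Ac_A^2(u_A+z)\,\delta\rho_A\,.
\end{split}
\label{eq:ell}
\end{equation}

\section{Derivation of the sub-horizon couplings}
\label{app:sub}

Varying Eqs.~\eqref{eq:Lg} and \eqref{eq:Lm} with respect to $\alpha$ and $v_A$, and summing over the fluids, gives the exact equations
\begin{align}
2\Theta\sigma&=q^2s-\delta\rho-6H(HF+\dot\phi)\alpha+3H\dot s-3(H^2+\dot H)s\,,\label{eq:ham}\\
\dot{\delta\rho}+3H(\delta\rho+\delta p)&=W\sigma-q^2J\,.\label{eq:cont}
\end{align}
The Newtonian potentials are $\Phi=\alpha+\dot\xi$ and $\Psi=-H\xi$, and $\sigma=-q^2\xi$.

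For $q\gg H$ and time derivatives of order $H$, the last three terms of Eq.~\eqref{eq:ham} are suppressed by $H^2/q^2$. Hence $\delta\rho=q^2(2\Theta\xi+s)$, or
\begin{equation}
q^2\left[2F(1+x)\Psi-s\right]=-\delta\rho\,.
\label{eq:B1}
\end{equation}
Insert this expression for $\delta\rho$ into Eq.~\eqref{eq:cont} with $\delta p=0$, and eliminate $J$ with Eq.~\eqref{eq:mom}. The terms in $\dot s$ cancel, leaving
\[
2\Theta\Phi+(2\dot\Theta+W+2H\Theta)\,\xi+2Hs=0\,.
\]
By Eq.~\eqref{eq:F2} the bracket equals $2H^2F(1+4x)$. Therefore
\begin{equation}
(1+x)\Phi=(1+4x)\Psi-s/F\,.
\label{eq:B2}
\end{equation}

In Case 2 we have $s=0$, and Eqs.~\eqref{eq:B1} and \eqref{eq:B2} give Eq.~\eqref{eq:mu} with $Y=0$. In Case 1 the $\phi$ equation is $\M s=\delta R$, and $\delta R=2q^2(\Phi-2\Psi)$ at this order. Solving the three equations gives
\begin{equation}
s=\frac{(1-2x)\,\delta\rho}{3(q^2+m_s^2)}\,,\qquad
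q^2\Psi=-\frac{1-\frac13(1-2x)Y}{2F(1+x)}\,\delta\rho\,.
\end{equation}
Eq.~\eqref{eq:B2} then yields Eq.~\eqref{eq:mu}.

\section{Estimates for the explicit model}
\label{app:example}

The history \eqref{eq:example} has the form \eqref{eq:EDE} with $n=4$. Its early component satisfies
\[
\frac{\rho_e}{\rho_r}=(\lambda^2-1)\,\frac{a^4}{a^4+a_1^4}<0.174\,.
\]
Result~\ref{r:early} therefore applies, and the nucleosynthesis bound follows by setting $a\le10^{-8}$.

Every component has $\rho+p\le\frac43\rho$, so $a^2H$ is non-decreasing. Also $W_X\le\frac43(\lambda^2-1)\rho_r$. Inserting both facts into Eq.~\eqref{eq:xinf} gives
\begin{equation}
|x|\le\frac{2(\lambda^2-1)\rho_r}{3H^2}\int_0^\infty e^{-5r}\,\dd r=\frac25(\lambda^2-1)\,\frac{\rho_r}{3H^2}<0.07\,,
\end{equation}
where $r$ counts e-folds from the time considered. Today $\rho_r/(3H^2)=\bar\Omega_{r0}/\lambda^2$, so $|x_0|<5.44\times10^{-6}$. Since $1-\mu=|x|(2+|x|)/(1+x)^2$, this gives $1-\mu_0<1.1\times10^{-5}$.

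The expansion rate is
\begin{equation}
H^2=\lambda^2\bar H^2(1-\eta)\,,\qquad 0\le\eta\le(1-\lambda^{-2})\,\frac{a_1^4}{a^4+a_1^4}\,.
\end{equation}
For $a\ge10^{-4}$ this gives $|H/(\lambda\bar H)-1|<10^{-13}$. The function $(1-\eta)^{-1/2}$ is convex and equals $\lambda$ at $\eta=1-\lambda^{-2}$. Hence, at all times,
\begin{equation}
0\le\frac{\lambda\bar H}{H}-1\le(\lambda-1)\,\frac{a_1^4}{a^4+a_1^4}\,.
\end{equation}
The photon--baryon sound speed $c_s(a)\le1/\sqrt3$ is the same in both models, and $a^2\bar H\ge\bar H_0\bar\Omega_{r0}^{1/2}$. For $r_s=\int c_s\,\dd a/(a^2H)$ with a fixed upper limit, it follows that
\begin{equation}
0\le\lambda r_s-\bar r_s\le\frac{\lambda-1}{\sqrt3\,\bar H_0\bar\Omega_{r0}^{1/2}}\;\frac{\pi a_1}{2\sqrt2}<2.5\times10^{-3}\ {\rm Mpc}\,.
\end{equation}
Dividing by $\bar r_s>144$ Mpc gives the bound quoted in the text.

\end{document}
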